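\documentclass[aps,preprint,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The Lightest $Z'$ Allowed by Meson Mixing in the 331 Model: Optimal Quark Rotations and Arbitrary Scalar Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the tree-level meson-mixing bound on the $Z'$ mass over all quark rotations $V_L^{u,d}$ and all three variants of the 331 model with right-handed neutrinos. The weakest published bound, $600$ GeV ($473$ GeV with QCD corrections), comes from the choice $V_L^d=\mathbf 1$. We show that the six neutral mediators together give an amplitude equal to one flavor factor times a real function, and we draw three consequences. \textbf{(a)} With the tolerances behind the published bound and heavy scalars, the global minimum has a closed form and equals $578$ ($454$) GeV. \textbf{(b)} With global-fit tolerances, which include CP violation, the minimum lies between $162$ and $170$ GeV, whereas $V_L^d=\mathbf 1$ requires $436$ GeV. \textbf{(c)} One inequality, valid without alignment or decoupling, limits how far the scalars can lower these minima. It is saturated at large $\tan\phi$: we construct an exactly aligned potential and a quark rotation for which the tree-level $K$, $D$, $B_d$ and $B_s$ amplitudes all vanish. The derivations are analytic. Electroweak loops, rare decays and collider limits are not included.
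\end{abstract}
\maketitle

\section{Introduction}

In the Standard Model (SM), neutral mesons oscillate only through loops, so their mixing is very sensitive to flavor-changing neutral currents (FCNCs) at tree level. Models with gauge group $SU(3)_C\times SU(3)_L\times U(1)_N$, such as the one with right-handed neutrinos \cite{Foot}, have such currents because anomaly cancellation singles out one quark family. The resulting bound on the $Z'$ mass depends on two rotations $V_L^{u,d}$, of which only the Cabibbo-Kobayashi-Maskawa (CKM) product is measured.

Escalona, Pinheiro, Doff and Pires \cite{EPDP} compared three choices of these rotations. Their scenario (i), $V_L^d=\mathbf 1$, gives $M_{Z'}\gtrsim600$ GeV at leading order (LO) and $473$ GeV with QCD running (labeled NLO there). Their scenario (ii), $V_L^u=\mathbf 1$, gives $165$ TeV, and their scenario (iii) is intermediate. They also identified the alignment condition that removes the FCNCs of the SM-like Higgs. A later review \cite{Review} reports the same range, and we know of no lower value for this model. These benchmarks leave open what the true minimum is, how CP violation affects it, and whether scalar exchange can undercut it.

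Several ideas used here are known. The $Z'$ couplings depend on two angles and two phases \cite{Promberger,Anatomy}, which also control the charm sector \cite{Charm}. Unit vectors in flavor space have been used for rank-one operators \cite{Rank} and for two-Higgs-doublet models \cite{gBGL}. A left-handed current cannot be aligned with the up and down sectors at once \cite{Blum}, and the dependence of mixing bounds on this alignment has been studied for third-family new physics \cite{SV,Crosas,Allwicher}. Destructive interference between a $Z'$ and scalars was found in the minimal 331 model \cite{Machado} and in a $U(1)$ model \cite{Crivellin}. A negative term proportional to $m_sm_b$ in $B_s$ mixing, and the suppression of the $m_b^2$ term, are familiar from supersymmetry at large $\tan\beta$ \cite{BCRS,Gorbahn}.

What we add is the solution of the optimization problem. For each minimum we give a rotation that attains it and a proof that no rotation does better, within the stated accuracy. We then extend the bound to every stable scalar potential, and exhibit a simultaneous zero of the four amplitudes. As in Ref.~\cite{EPDP}, we work with tree-level exchange and QCD running.

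Section~\ref{sec:model} fixes the model, and Section~\ref{sec:fcnc} derives the complete amplitude. Section~\ref{sec:mass} contains the mass bounds, and Section~\ref{sec:sum} concludes. The appendices treat the scalar potential, the lower bound with CP violation, and the hadronic coefficients.

\section{The model}
\label{sec:model}

The left-handed quarks form two antitriplets $Q_{iL}=(d_i,-u_i,d_i')_L$, $i=1,2$, and one triplet $Q_{3L}=(u_3,d_3,u_3')_L$. The scalar triplets are
\begin{equation}
\eta=(\eta^0,\eta^-,\eta'^0),\qquad \rho=(\rho^+,\rho^0,\rho'^+),\qquad \chi=(\chi^0,\chi^-,\chi'^0),
\end{equation}
with $N=-1/3$, $2/3$ and $-1/3$. As in Ref.~\cite{EPDP}, ordinary and exotic quarks do not mix, and the ordinary masses come from
\begin{equation}
-\mathcal L_Y=g_{ia}\bar Q_{iL}\eta^*d_{aR}+h_{ia}\bar Q_{iL}\rho^*u_{aR}+g_{3a}\bar Q_{3L}\rho\, d_{aR}+h_{3a}\bar Q_{3L}\eta\, u_{aR}+\text{H.c.}
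\label{eq:yuk}
\end{equation}
Only $\eta^0$, $\rho^0$ and $\chi'^0$ have vacuum expectation values. We write these fields as $v_k(1+\xi_k)/\sqrt2$, where $\xi_k=(R_k+iI_k)/v_k$ and $k=\eta,\rho,\chi$. With $v=246$ GeV, define
\begin{equation}
v_\eta=v\sin\phi,\qquad v_\rho=v\cos\phi,\qquad w=v\sin\phi\cos\phi,\qquad F^2=v_\chi^2+w^2 .
\end{equation}

Let $d_L=V_L^d\hat d_L$ and $u_L=V_L^u\hat u_L$, where hats denote mass eigenstates. The CKM matrix is $V=V_L^{u\dagger}V_L^d$. The direction of the triplet family in the two mass bases is given by the unit vectors
\begin{equation}
x_a=(V_L^d)^*_{3a},\qquad y_a=(V_L^u)^*_{3a},\qquad y=Vx .
\end{equation}
Equation~\eqref{eq:yuk} produces arbitrary mass matrices, so every unit vector $x\in\mathbb C^3$ is compatible with the observed masses and CKM matrix. Making another family the triplet only changes the row of $V_L^d$ that defines $x$. A minimum over $x$ therefore covers all three variants. The four mesons involve the products
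\begin{equation}
z_K=x_dx_s^*,\qquad z_{B_d}=x_dx_b^*,\qquad z_{B_s}=x_sx_b^*,\qquad z_D=y_uy_c^* .
\end{equation}
We use the standard CKM phase convention, with central values \cite{PDG} $\delta=1.147$ and
\begin{equation}
|V|=\begin{pmatrix}0.97435&0.22501&0.003732\\0.22487&0.97349&0.04183\\0.00858&0.04111&0.999118\end{pmatrix}.
\end{equation}

\section{FCNC induced by all neutral mediators}
\label{sec:fcnc}

\textbf{Gauge bosons.} Let $G_k^\mu$ be the combination of diagonal gauge fields in the covariant derivative of $\eta^0$, $\rho^0$ or $\chi'^0$. Invariance of the term $\eta\rho\chi$ in the potential gives $G_\eta+G_\rho+G_\chi=0$. Invariance of Eq.~\eqref{eq:yuk} shows that the coupling of $u_{3L}$ exceeds that of $u_{iL}$ by $G_\eta+G_\rho=-G_\chi$, and likewise for the down quarks. Right-handed couplings are universal. Hence only $G_\chi$ changes flavor.

The mass term is $\frac12\sum_kv_k^2G_k^2$. At zero momentum we eliminate $G_\eta$ at fixed $G_\chi$, which gives $G_\eta=-\cos^2\!\phi\,G_\chi$ and leaves $\frac12F^2G_\chi^2$. For a meson $P$ made of flavors $a$ and $b$, the exchange of both massive vectors therefore yields
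\begin{equation}
\mathcal H_V=\frac{z_P^2}{2F^2}\,O_1,\qquad O_1=(\bar q_a\gamma^\mu P_Lq_b)^2 .
\end{equation}

To relate $F$ to a mass, we use the explicit fields
\begin{equation}
G_\eta=\frac{g}{2c_W}\Big(Z+\frac{\cos2\theta_W\,Z'}{\sqrt{3-4s_W^2}}\Big),\qquad G_\chi=-\kappa Z',\qquad \kappa=\frac{g\,c_W}{\sqrt{3-4s_W^2}}\simeq0.395 .
\end{equation}
Thus $1/(\kappa F)^2$ is the $Z'Z'$ entry of the inverse squared-mass matrix. A diagonal entry is at least the smallest eigenvalue, so the heavier eigenstate satisfies
\begin{equation}
M_{Z'}\ge M\equiv\kappa F .
\label{eq:MF}
\end{equation}
Equality holds when $Z$--$Z'$ mixing vanishes, that is, for $v_\rho^2=v_\eta^2\cos2\theta_W$, or $\tan\phi\simeq1.36$.

\textbf{Scalars.} Put $\sigma=\xi_\eta-\xi_\rho^*$. In terms of the diagonal mass matrices $\hat m_{u,d}$, the neutral part of Eq.~\eqref{eq:yuk} is
\begin{equation}
-\mathcal L_Y=\bar{\hat u}_L\big(1+\xi_\rho^*+\sigma\,yy^\dagger\big)\hat m_u\hat u_R+\bar{\hat d}_L\big(1+\xi_\eta^*-\sigma^*xx^\dagger\big)\hat m_d\hat d_R+\text{H.c.}
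\end{equation}
The right-handed rotations have dropped out. With $J_{L,R}=\bar q_aP_{L,R}q_b$, the $b\to a$ vertex is
\begin{equation}
z_P\big[\pm\re\sigma\,(m_bJ_R+m_aJ_L)+i\im\sigma\,(m_bJ_R-m_aJ_L)\big],
\end{equation}
where the upper sign refers to up quarks. The potential conserves CP, so $\re\sigma$ and $\im\sigma$ do not mix. Expand $\re\sigma=\sum_nc_nh_n$ in the mass eigenstates $h,H,H'$ and define $S_+=\sum_nc_n^2/m_n^2$. Define $S_-$ in the same way from $\im\sigma$ and the pseudoscalar $A$. Integrating out the four scalars gives
\begin{equation}
\mathcal H_S=-\frac{z_P^2}{2}\big[S_+(m_bJ_R+m_aJ_L)^2-S_-(m_bJ_R-m_aJ_L)^2\big].
\end{equation}

\textbf{Total amplitude.} Let $O_2=J_L^2$ and $O_4=J_LJ_R$. Parity gives $\langle J_R^2\rangle=\langle O_2\rangle$, so at dimension six
\begin{equation}
\langle\mathcal H_V+\mathcal H_S\rangle=\tfrac12\,z_P^2\,\Phi_P\langle O_1\rangle,\qquad
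\Phi_P=\frac1{F^2}+\alpha_P(S_+-S_-)-\beta_P(S_++S_-),
\label{eq:master}
\end{equation}
where
\begin{equation}
\alpha_P=-(m_a^2+m_b^2)\frac{\langle O_2\rangle}{\langle O_1\rangle},\qquad \beta_P=2m_am_b\frac{\langle O_4\rangle}{\langle O_1\rangle}
\end{equation}
are evaluated at the matching scale. Three properties of Eq.~\eqref{eq:master} matter below.
\begin{itemize}
\item \textbf{I:} $\Phi_P$ is real and independent of $x$. The vector and scalar contributions have the same phase up to a sign, so one real condition cancels a complex amplitude.
\item \textbf{II:} Lattice matrix elements give $0<\beta_P<\alpha_P$ for all four mesons. The largest values are $\alpha_{B_s}\simeq16\ \text{GeV}^2$ and $\beta_{B_s}\simeq1.3\ \text{GeV}^2$ (Appendix~\ref{app:rg}).
\item \textbf{III:} If $R_\chi$ decouples and $h=\cos\varphi\,R_\eta+\sin\varphi\,R_\rho$, then
\begin{equation}
w^2S_+=\frac{\cos^2(\phi+\varphi)}{m_h^2}+\frac{\sin^2(\phi+\varphi)}{m_H^2}.
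\end{equation}
The light Higgs drops out in the alignment limit $\cos(\phi+\varphi)=0$ of Ref.~\cite{EPDP}. Equation~\eqref{eq:master} itself assumes neither limit.
\end{itemize}

\section{Minimal $Z'$ mass from meson oscillation bounds}
\label{sec:mass}

We continue the numbering of scenarios in Ref.~\cite{EPDP}. In scenarios (iv) and (v) the scalars are aligned and heavy, as in that work, so $\Phi_P=1/F^2$. Scenario (vi) lifts this restriction.

One observation reduces the global problem to a local one. \emph{If all four $|z_P|$ are at most $\epsilon\le3\times10^{-3}$, then $x_b$ is the largest component of $x$.} To see this, let $x_k$ be the largest component and put $t=1-|x_k|^2$. Since $|x_k|^2\ge1/3$, the down-sector bounds give
\begin{equation}
t\le\frac{2\epsilon^2}{|x_k|^2}\le6\epsilon^2 .
\label{eq:t}
\end{equation}
If $k$ were $d$ or $s$, unitarity of $V$ would imply
\begin{equation}
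|z_D|\ge\big(|V_{uk}x_k|-\sqrt t\big)\big(|V_{ck}x_k|-\sqrt t\big)>0.2,
\end{equation}
a contradiction. In scenarios (iv) and (v) we fix the overall phase by $x_b>0$.

\subsection{Scenario (iv): the optimum for mass differences}

Reference~\cite{EPDP} requires each new contribution to $\Delta M_P$ to be below the experimental error. This condition has the form
\begin{equation}
|z_P|\le\epsilon_P\equiv M/\Lambda_P .
\label{eq:critA}
\end{equation}
For a direct comparison, we obtain $\Lambda_P$ by dividing the bounds printed in Table II of that paper by the corresponding $|z_P|$. The values are in Table~\ref{tab:in}.\footnote{We take those bounds as printed. The formula for $\Delta M_P$ in Ref.~\cite{EPDP} is three times the one that follows from $\langle O_1\rangle=\frac23m_P^2f_P^2B_P$. Removing that factor would divide both its bounds and those in Eq.~\eqref{eq:M0num} by $\sqrt3$. Its running also uses the anomalous dimension $8$ for $O_1$, instead of $4$ \cite{ADM}. We do not count either difference as an improvement, and neither enters scenario (v) or Eq.~\eqref{eq:zero}.}

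\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
&$K$&$D$&$B_d$&$B_s$\\\hline
Bound in Ref.~\cite{EPDP} (TeV)&6.5 (4.8)&0.600 (0.473)&49.7 (34.7)&165.3 (112.6)\\
$|z_P|$ for that bound&$|V_{td}V_{ts}|$&$|V_{ub}V_{cb}|$&$|V_{td}V_{tb}|$&$|V_{ts}V_{tb}|$\\
$\Lambda_P$ ($10^6$ GeV)&18.4 (13.6)&3.843 (3.030)&5.80 (4.05)&4.02 (2.74)\\\hline
$X_P^R$ (GeV$^{-2}$)&$5.9\times10^{-13}$&$2.5\times10^{-13}$&$9.5\times10^{-13}$&$2.0\times10^{-11}$\\
$X_P^I$ (GeV$^{-2}$)&$2.01\times10^{-15}$&$7.5\times10^{-15}$&$8.0\times10^{-13}$&$6.7\times10^{-12}$\\\hline
\end{tabular}
\caption{Tolerances. The upper block follows Ref.~\cite{EPDP} at LO (NLO). The lower block is taken from Table 1 of Ref.~\cite{SV}.}
\label{tab:in}
\end{table}

\textbf{Result 1.} \emph{Let $A_j=V_{uj}V_{cb}+V_{ub}V_{cj}$ for $j=d,s$. Up to a relative error below $2\times10^{-4}$, the smallest $M$ for which some rotation satisfies Eq.~\eqref{eq:critA} is}
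\begin{equation}
M_0=\frac{|V_{ub}V_{cb}|}{1/\Lambda_D+|A_d|/\Lambda_{B_d}+|A_s|/\Lambda_{B_s}} .
\label{eq:M0}
\end{equation}
With $|A_d|=0.0404$ and $|A_s|=0.0114$, this gives
\begin{equation}
M_0=578\ \text{GeV (LO)},\qquad M_0=454\ \text{GeV (NLO)}.
\label{eq:M0num}
\end{equation}

For the proof it suffices to consider $M\le1.001M_0$. All $\epsilon_P$ are then below $1.7\times10^{-4}$, so $x_b$ dominates and Eq.~\eqref{eq:t} gives $t<5.8\times10^{-8}$. Let $y'=V(x_d,x_s,0)^T$. Then
\begin{equation}
y_uy_c=V_{ub}V_{cb}(1-t)+A_dz_{B_d}+A_sz_{B_s}+y_u'y_c',\qquad |y_u'y_c'|\le\tfrac12|y'|^2=\tfrac t2 .
\label{eq:exp}
\end{equation}
Since $|z_D|=|y_uy_c|$, the triangle inequality gives
\begin{equation}
\epsilon_D+|A_d|\epsilon_{B_d}+|A_s|\epsilon_{B_s}\ge|V_{ub}V_{cb}|(1-t)-\tfrac t2 .
\end{equation}
The left side equals $|V_{ub}V_{cb}|M/M_0$, and $|V_{ub}V_{cb}|=1.561\times10^{-4}$. Hence $M>(1-2\times10^{-4})M_0$.

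Conversely, take $M=(1+2\times10^{-4})M_0$ and choose
\begin{equation}
x_jx_b=-\epsilon_{B_j}\exp\big[i\arg(V_{ub}V_{cb}/A_j)\big],
\end{equation}
with $x_b\simeq1$ fixed by normalization. Both $B$ bounds are saturated, and both linear terms in Eq.~\eqref{eq:exp} oppose the first term. Therefore
\begin{equation}
|z_D|\le|V_{ub}V_{cb}|-|A_d|\epsilon_{B_d}-|A_s|\epsilon_{B_s}+\tfrac t2\le\epsilon_D .
\end{equation}
Finally, $|z_K|\le t/2\ll\epsilon_K$, which completes the proof. At LO the optimal rotation has
\begin{equation}
x_d\simeq-1.00\times10^{-4}\,e^{-i\,67^\circ},\qquad x_s\simeq-1.44\times10^{-4}\,e^{-i\,49^\circ}.
\end{equation}
The first two rows of $V_L^d$ may be any unitary completion, and $V_L^u=V_L^dV^\dagger$.

\subsection{Scenario (v): the optimum with CP violation}

Equation~\eqref{eq:critA} ignores CP-violating observables. It also ignores theory errors, which far exceed the experimental ones for $B$ mesons. A global fit accounts for both. Silvestrini and Valli \cite{SV} tabulate separate bounds $X_P^R$ and $X_P^I$ on the real and imaginary parts of the coefficient of $O_1$ (Table~\ref{tab:in}). We neglect the short running between $M$ and the weak scale, which changes $M$ by a few percent at most. With $\ell=\sqrt2F$, the eight conditions are
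\begin{equation}
|\re z_P^2|\le\ell^2X_P^R,\qquad|\im z_P^2|\le\ell^2X_P^I .
\label{eq:critB}
\end{equation}
We impose them individually and do not interpret them as a joint confidence region.

Scenario (i) has $|\im z_D^2|=|V_{ub}V_{cb}|^2\sin2\delta=1.83\times10^{-8}$. It needs $\ell^{-2}\le0.41\ \text{TeV}^{-2}$, or $M\ge436$ GeV. This agrees with the limit $0.42\ \text{TeV}^{-2}$ found in Ref.~\cite{SV} for a down-aligned third-family operator. That texture is now far from optimal.

\textbf{Result 2.} \emph{The smallest $M$ for which some rotation satisfies Eq.~\eqref{eq:critB} obeys}
\begin{equation}
162\ \text{GeV}<M_0<170\ \text{GeV}.
\label{eq:res2}
\end{equation}

Appendix~\ref{app:cp} proves that no rotation is allowed for $\ell\le580$ GeV, which is the lower bound. For the upper bound, take $\ell=605$ GeV ($M=169$ GeV) and
\begin{equation}
x_d=(-6.33+2.31\,i)\times10^{-4},\qquad x_s=(-2.74+0.44\,i)\times10^{-3}.
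\label{eq:pointB}
\end{equation}
Then $y_u=(0.301-3.078\,i)\times10^{-3}$ and $y_c=(39.30+0.376\,i)\times10^{-3}$. Table~\ref{tab:check} verifies all eight conditions.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
Meson&$|\re z_P^2|$&$\ell^2X_P^R$&$|\im z_P^2|$&$\ell^2X_P^I$\\\hline
$K$&$<4\times10^{-12}$&$2.2\times10^{-7}$&$<4\times10^{-12}$&$7.4\times10^{-10}$\\
$D$&$1.45\times10^{-8}$&$9.15\times10^{-8}$&$2.59\times10^{-9}$&$2.75\times10^{-9}$\\
$B_d$&$3.473\times10^{-7}$&$3.477\times10^{-7}$&$2.924\times10^{-7}$&$2.928\times10^{-7}$\\
$B_s$&$7.314\times10^{-6}$&$7.320\times10^{-6}$&$2.41\times10^{-6}$&$2.45\times10^{-6}$\\\hline
\end{tabular}
\caption{The rotation in Eq.~\eqref{eq:pointB} compared with the tolerances at $\ell=605$ GeV.}
\label{tab:check}
\end{table}

The gain arises because the $B$ systems leave enough room to cancel most of $\re V_{ub}$ in $y_u$. This makes $z_D$ almost imaginary, and hence the charm amplitude almost real.

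Most of the gain would survive tighter limits on the imaginary parts. Take the real values $x_j=-\ell\,(X^R_{B_j})^{1/2}$. Then $\re y_u$ vanishes at
\begin{equation}
M\simeq\frac{\kappa}{\sqrt2}\,\frac{|V_{ub}|\cos\delta}{|V_{ud}|(X^R_{B_d})^{1/2}+|V_{us}|(X^R_{B_s})^{1/2}}\simeq220\ \text{GeV}.
\end{equation}
There all four $z_P^2$ are real, up to the tiny phases of $V_{cd}$ and $V_{cs}$. The charm coefficient has magnitude $2.8\times10^{-14}\ \text{GeV}^{-2}$, well below $X_D^R$, and the kaon coefficient is negligible.

Results 1 and 2 are also the minima of the physical mass $M_{Z'}$, because Eq.~\eqref{eq:MF} is an equality at $\tan\phi\simeq1.36$. At that angle, the potential \eqref{eq:sos} below with $m=F$ gives $|F^2\Phi_P-1|<10^{-3}$, so the neglect of the scalars can be realized with perturbative couplings.

\subsection{Scenario (vi): arbitrary scalars and complete cancellation}

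Let $\bar\alpha$ and $\bar\beta$ be upper bounds on the four $\alpha_P$ and $\beta_P$. Let $\tilde\lambda=\max(0,\lambda_2+\lambda_3-\lambda_6)$, with the quartic couplings defined in Eq.~\eqref{eq:pot}.

\textbf{Result 3.} \emph{Fix either set of tolerances, and let $M_0$ be its minimum without scalars. For every stable vacuum, aligned or not, and every rotation whose total amplitudes meet the tolerances,}
\begin{equation}
\frac1{M_{Z'}^2}\le\frac1{M_0^2}+\frac2{\kappa^2}\left(\frac{\bar\beta}{w^2m_A^2}+\frac{\bar\alpha\tilde\lambda}{m_A^4}\right).
\label{eq:res3}
\end{equation}

Appendix~\ref{app:pot} shows that $S_-\le1/(w^2m_A^2)$ and $S_--S_+\le2\tilde\lambda/m_A^4$. Using $0<\beta_P<\alpha_P$, we find
\begin{equation}
\Phi_P=\frac1{F^2}-(\alpha_P-\beta_P)(S_--S_+)-2\beta_PS_-\ \ge\ \Phi_0\equiv\frac1{F^2}-\frac{2\bar\alpha\tilde\lambda}{m_A^4}-\frac{2\bar\beta}{w^2m_A^2}.
\end{equation}
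If $\Phi_0>0$, an allowed $x$ is also allowed in the problem without scalars when $1/F^2$ is replaced by $\Phi_0$. Hence $\Phi_0\le\kappa^2/M_0^2$, which holds trivially if $\Phi_0\le0$. Equation~\eqref{eq:MF} then gives Eq.~\eqref{eq:res3}.

For example, take $\bar\alpha=20\ \text{GeV}^2$, $\bar\beta=1.5\ \text{GeV}^2$, $\tilde\lambda\le4\pi$ and $0.1\le\tan\phi\le10$, together with the limit $m_A\ge350$ GeV quoted in Ref.~\cite{EPDP}. The minima of $578$ and $162$ GeV then cannot fall below $536$ and $160$ GeV, whatever the Higgs misalignment. At larger $\tan\phi$, the term in $\bar\beta$ takes over, and it can be saturated.

\textbf{Result 4.} \emph{For every $\phi$ and every $F\ge4w$, there are a quark rotation and a scalar potential for which all four amplitudes \eqref{eq:master} vanish. The vacuum is a global minimum, and $h$ is exactly aligned and has the observed mass.}

Choose
\begin{equation}
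x=\frac{(0,\,-V_{cb},\,V_{cs})^T}{\sqrt{|V_{cb}|^2+|V_{cs}|^2}} .
\label{eq:xblind}
\end{equation}
Then $x_d=y_c=0$, so $z_K=z_{B_d}=z_D=0$ and only $B_s$ mixing remains. Appendix~\ref{app:pot} constructs a potential with the stated properties, a free mass $m=m_H$, and
\begin{equation}
S_+=\frac1{w^2m^2},\qquad S_-=\frac{r^2}{w^2m^2},\qquad m_A^2=\frac{m^2}{r},\qquad r\equiv\frac{v_\chi^2}{F^2}.
\label{eq:Sexp}
\end{equation}
By Eq.~\eqref{eq:master}, $\Phi_{B_s}$ vanishes when
\begin{equation}
m^2=\frac{F^2}{w^2}\big[\beta_{B_s}(1+r^2)-\alpha_{B_s}(1-r^2)\big].
\label{eq:zero}
\end{equation}
For $F\ge4w$ we have $r\ge15/16$, and the bracket is positive. This proves Result 4.

For $F\gg w$, the states $H$ and $A$ are degenerate and Eq.~\eqref{eq:zero} becomes
\begin{equation}
M\simeq\frac{\kappa\,w\,m_A}{\sqrt{2\beta_{B_s}}}\simeq30\,m_A\sin2\phi .
\end{equation}
This saturates Eq.~\eqref{eq:res3}, with $\bar\beta=\beta_{B_s}$, whenever that term dominates. The points $(\tan\phi,m_A)=(14,\,1.2\ \text{TeV})$, $(50,\,350\ \text{GeV})$ and $(100,\,350\ \text{GeV})$ give $M\simeq5$ TeV, $420$ GeV and $210$ GeV. Without the scalars, the same rotation would need $173$ TeV under Eq.~\eqref{eq:critA} at LO. Even at the last point the couplings are perturbative: the bottom Yukawa coupling is about $1.6$, and the quartic combination $m^2/v_\chi^2$ is $0.44$.

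The cancellation is tuned and is not protected by a symmetry. Moreover, charged-scalar box diagrams grow rapidly with $\tan\phi$. We have not computed them, and we expect them to exceed the kaon tolerances at the two light points. Result 4 thus shows that tree-level exchange alone cannot support a bound on $M_{Z'}$ that is independent of the scalar sector. It does not show that these points are viable.

\section{Summary and conclusion}
\label{sec:sum}

We have replaced the comparison of benchmark rotations by a minimization over all of them. Table~\ref{tab:out} collects the bounds.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}\hline
Tolerances&$V_L^d=\mathbf 1$&Minimum over all $V_L^{u,d}$\\\hline
Mass differences, LO \cite{EPDP}&600 GeV&578 GeV\\
Mass differences, NLO \cite{EPDP}&473 GeV&454 GeV\\
Global fit with CP violation \cite{SV}&436 GeV&162--170 GeV\\\hline
\end{tabular}
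\caption{Lower bounds on $M_{Z'}$ for aligned, heavy scalars. The range in the last row is the gap between our two proofs. It does not include uncertainties in the inputs.}
\label{tab:out}
\end{table}

\begin{itemize}
\item \textbf{Optimal rotations.} Under the assumptions of Ref.~\cite{EPDP}, the bound can be lowered by $4\%$ and no further, in any variant. With global-fit tolerances, optimizing the rotation lowers it by a factor of about $2.6$, to below $170$ GeV, while the CP-violating constraints are satisfied.
\item \textbf{Arbitrary scalar sector.} Equation~\eqref{eq:res3} extends the bounds beyond the alignment and decoupling limits. The scalars have little effect on the minima at moderate $\tan\phi$. Along the line \eqref{eq:zero}, with the rotation \eqref{eq:xblind}, they remove the tree-level constraint entirely.
\end{itemize}

These statements concern meson mixing alone. LHC searches are reported to require $v_\chi\gtrsim10$ TeV \cite{Review}, or $M_{Z'}\gtrsim4$ TeV, and nothing here weakens that limit. Our results show that tree-level meson mixing cannot compete with it unless a quark texture is assumed. A stronger texture-independent flavor bound would have to come from rare decays or from loops.

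\appendix

\section{Scalar potential}
\label{app:pot}

The potential of the model is \cite{EPDP}
\begin{align}
\mathcal V={}&\mu_\chi^2|\chi|^2+\mu_\eta^2|\eta|^2+\mu_\rho^2|\rho|^2+\lambda_1|\chi|^4+\lambda_2|\eta|^4+\lambda_3|\rho|^4\nonumber\\
&+\lambda_4|\chi|^2|\eta|^2+\lambda_5|\chi|^2|\rho|^2+\lambda_6|\eta|^2|\rho|^2\nonumber\\
&+\lambda_7|\chi^\dagger\eta|^2+\lambda_8|\chi^\dagger\rho|^2+\lambda_9|\eta^\dagger\rho|^2-\Big(\frac f{\sqrt2}\epsilon^{ijk}\eta_i\rho_j\chi_k+\text{H.c.}\Big).
\label{eq:pot}
\end{align}
A rephasing makes $f$ and the $v_k$ positive. We call a vacuum stable if all physical scalars have positive squared masses. Put $T=fv_\eta v_\rho v_\chi/2$. After the stationarity conditions eliminate the $\mu_k^2$, the terms quadratic in the $\xi_k$ are
\begin{equation}
\frac12\sum_{k,l}K_{kl}\re\xi_k\re\xi_l+\frac T2\Big(\sum_k\im\xi_k\Big)^2,\qquad K_{kl}=L_{kl}v_k^2v_l^2+T(2\delta_{kl}-1),
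\end{equation}
where, in the order $(\eta,\rho,\chi)$,
\begin{equation}
L=\begin{pmatrix}2\lambda_2&\lambda_6&\lambda_4\\\lambda_6&2\lambda_3&\lambda_5\\\lambda_4&\lambda_5&2\lambda_1\end{pmatrix}.
\end{equation}

\textbf{General inequalities.} Let $\Sigma=\sum_kv_k^{-2}=1/(rw^2)$, with $r=v_\chi^2/F^2<1$. The massive CP-odd direction is $I_k=A/(v_k\sqrt\Sigma)$. Hence $m_A^2=T\Sigma$ and $\im\sigma=A/(w^2\sqrt\Sigma)$, which give
\begin{equation}
T=rw^2m_A^2,\qquad S_-=\frac{r^2}T=\frac r{w^2m_A^2}\le\frac1{w^2m_A^2}.
\label{eq:Sm}
\end{equation}

In the CP-even sector, $S_+=e^TK^{-1}e$ with $e=(1,-1,0)^T$. Since $K$ is positive definite, the Cauchy-Schwarz inequality gives $S_+\ge(e^Tn)^2/(n^TKn)$ for every $n\ne0$. Take $n=(\cos^2\phi,-\sin^2\phi,0)^T$. Then $e^Tn=1$ and $n^TKn=T+U>0$, where $U=2(\lambda_2+\lambda_3-\lambda_6)w^4$. It follows that
\begin{equation}
S_--S_+\le r^2\Big(\frac1T-\frac1{T+U}\Big)\le\frac{r^2U}{T^2}\le\frac{2\tilde\lambda}{m_A^4}.
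\end{equation}

\textbf{An exactly aligned potential.} Write $(\chi\times\eta)^i=\epsilon^{ijk}\chi_j\eta_k$. For $m,\lambda_1,\lambda'>0$, consider
\begin{align}
\mathcal V={}&\frac{m_h^2}{2v^2}\Big(|\eta|^2+|\rho|^2-\frac{v^2}2\Big)^2+\lambda_1\Big(|\chi|^2-\frac{v_\chi^2}2\Big)^2+\lambda'\big(|\chi^\dagger\eta|^2+|\chi^\dagger\rho|^2\big)\nonumber\\
&+\frac{m^2}{v_\chi^2}\left(\Big|\cos\phi\;\chi\times\eta-\frac{v_\chi}{\sqrt2}\sin\phi\;\rho^*\Big|^2+\Big|\sin\phi\;\rho\times\chi-\frac{v_\chi}{\sqrt2}\cos\phi\;\eta^*\Big|^2\right).
\label{eq:sos}
\end{align}
The identity $|\chi\times\eta|^2=|\chi|^2|\eta|^2-|\chi^\dagger\eta|^2$ shows that this is Eq.~\eqref{eq:pot} up to a constant, with
\begin{gather}
\lambda_2=\lambda_3=\frac{\lambda_6}2=\frac{m_h^2}{2v^2},\qquad\lambda_9=0,\qquad f=\frac{m^2\sin2\phi}{v_\chi},\nonumber\\
\lambda_4=\lambda'-\lambda_7=\frac{m^2\cos^2\phi}{v_\chi^2},\qquad\lambda_5=\lambda'-\lambda_8=\frac{m^2\sin^2\phi}{v_\chi^2}.
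\end{gather}
Every term of Eq.~\eqref{eq:sos} is nonnegative and vanishes at the required vacuum, which is therefore a global minimum. The part quadratic in the $\xi_k$ is
\begin{equation}
\frac{m_h^2}2(\sin\phi\,R_\eta+\cos\phi\,R_\rho)^2+\lambda_1v_\chi^2R_\chi^2+\frac{m^2w^2}2\Big[(\re\sigma)^2+(\re\xi_\chi)^2+\Big(\sum_k\im\xi_k\Big)^2\Big].
\end{equation}
The CP-even eigenstates are thus $h=\sin\phi\,R_\eta+\cos\phi\,R_\rho$ with mass $m_h$, $H=-w\re\sigma$ with mass $m$, and $H'=R_\chi$. In particular, $\phi+\varphi=\pi/2$. Since $T=m^2w^2$, Eq.~\eqref{eq:Sm} completes the derivation of Eq.~\eqref{eq:Sexp}. The three remaining complex scalars have the positive squared masses $m^2$, $(\lambda'+\lambda_4)(v_\chi^2+v_\eta^2)/2$ and $(\lambda'+\lambda_5)(v_\chi^2+v_\rho^2)/2$.

\section{Lower bound with CP violation}
\label{app:cp}

The set of rotations allowed by Eq.~\eqref{eq:critB} grows with $\ell$, so it suffices to exclude $\ell=580$ GeV. Suppose that $x$ is allowed there. All $|z_P|$ are below $2.7\times10^{-3}$, so $x_b$ dominates and $1-x_b<10^{-5}$. The rounding below absorbs this deviation and the imaginary parts of $V_{cd}$ and $V_{cs}$, which shift $y_c$ by less than $2\times10^{-7}$.

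For $j=d,s$, define $p_j,q_j>0$ by $(p_j+iq_j)^2=\ell^2(X^R_{B_j}+iX^I_{B_j})/x_b^2$. In units of $10^{-3}$,
\begin{equation}
(p_d,q_d)=(0.6072,\,0.2216),\qquad(p_s,q_s)=(2.629,\,0.4287).
\end{equation}
Every complex number $z$ satisfies
\begin{equation}
2\max\{(\re z)^2,(\im z)^2\}=|z^2|+|\re z^2|,\qquad(|\re z|+|\im z|)^2=|z^2|+|\im z^2| .
\end{equation}
The $B$ constraints therefore imply that $|\re x_j|$ and $|\im x_j|$ are at most $p_j$, and that their sum is at most $p_j+q_j$. Writing $\re x_j=-p_j+\Delta_j$, we obtain
\begin{equation}
0\le\Delta_j\le2p_j,\qquad|\im x_j|\le\min(p_j,\,q_j+\Delta_j).
\end{equation}

Put $\Delta=|V_{ud}|\Delta_d+|V_{us}|\Delta_s$, $y_u=u_1-iu_2$ and $y_c=c_1+ic_2$. In the same units, $V_{ub}=1.5347-3.4018\,i$ and $V_{cb}=41.83$. Using $y=Vx$ and $|V_{cd}/V_{ud}|<|V_{cs}/V_{us}|<4.33$, we find
\begin{gather}
0.351+\Delta\le u_1\le\min(0.352+\Delta,\,2.72),\qquad\max(3.08-\Delta,\,2.21)\le u_2\le4.59,\nonumber\\
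c_1\ge39.1,\qquad|c_2|\le\min(0.47+4.33\Delta,\,2.70).
\end{gather}
Now write $z_D=z_1-iz_2$. In units of $10^{-6}$,
\begin{equation}
z_1=u_1c_1-u_2c_2\ge11.5+19\Delta,\qquad z_2=u_2c_1+u_1c_2\ge\max(119-42\Delta,\,79).
\end{equation}
On $0\le\Delta\le1$, the function $2(11.5+19\Delta)(119-42\Delta)$ is concave, with endpoint values $2737$ and $4697$. For $\Delta\ge1$, we have $2z_1z_2\ge2\times30.5\times79=4819$. Restoring the units, in all cases
\begin{equation}
|\im z_D^2|=2z_1z_2\ge2.73\times10^{-9}>2.53\times10^{-9}>\ell^2X_D^I .
\end{equation}
This contradicts Eq.~\eqref{eq:critB} and proves the lower bound in Eq.~\eqref{eq:res2}.

\section{Hadronic coefficients and renormalization group evolution}
\label{app:rg}

We match at the common scale $m_t$ and use leading-logarithmic running. The one-loop anomalous dimensions are $4$ for $O_1$ and $-16$ for $O_4$. For $O_2$ and its color-rearranged partner $O_3$, they form the matrix \cite{ADM}
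\begin{equation}
\gamma=\frac13\begin{pmatrix}-28&4\\16&32\end{pmatrix}.
\end{equation}
With $\zeta=\alpha_S(m_t)/\alpha_S(m_b)=0.108/0.22$, operators evolve as $O(m_t)=\zeta^{3\gamma/46}O(m_b)$, and a product of two quark masses acquires a factor $\zeta^{24/23}$. Thus $m_am_bO_4$ does not run, while $O_1$ acquires a factor $0.83$. In terms of quantities at the scale $m_b$,
\begin{equation}
\beta_P=\frac{2m_am_b}{0.83}\frac{\langle O_4\rangle}{\langle O_1\rangle},\qquad
\alpha_P=(m_a^2+m_b^2)\,\frac{-0.89\langle O_2\rangle+0.036\langle O_3\rangle}{\langle O_1\rangle}.
\end{equation}

Reference~\cite{HPQCD} gives $\langle O_1\rangle:\langle O_2\rangle:\langle O_3\rangle:\langle O_4\rangle=2.168:-2.18:0.436:3.65$ for $B_s$, and $2.15:-2.06:0.400:3.82$ for $B_d$. It uses $m_b=4.162$ GeV and $m_b/m_s=52.55$.

Reference~\cite{ETM} gives the bag parameters $(B_1,\dots,B_4)=(0.506,0.46,0.79,0.78)$ for $K$ and $(0.757,0.65,0.96,0.91)$ for $D$, at $3$ GeV. They are defined so that
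\begin{equation}
\frac{\langle O_{2,3,4}\rangle}{\langle O_1\rangle}=\Big(-\frac58,\ \frac18,\ \frac34\Big)\frac{B_{2,3,4}}{B_1}\,\frac{m_P^2}{(m_a+m_b)^2}.
\end{equation}
We take $m_s/m_d\simeq20$ and $m_u/m_c\simeq0.002$. The running between $3$ GeV and $m_b$ is a correction of a few percent. The coefficients are
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
&$K$&$D$&$B_d$&$B_s$\\\hline
$\alpha_P$ (GeV$^2$)&0.11&1.6&14.9&15.6\\
$\beta_P$ (GeV$^2$)&0.03&0.016&0.07&1.34\\\hline
\end{tabular}
\end{center}
Their uncertainty is of order $10\%$. It does not affect the ordering $0<\beta_P<\alpha_P$, and it shifts the position of the zero in Eq.~\eqref{eq:zero} without removing it.

\begin{thebibliography}{99}
\bibitem{Foot} R.~Foot, H.~N.~Long and T.~A.~Tran, Phys.\ Rev.\ D \textbf{50}, R34 (1994).
\bibitem{EPDP} P.~Escalona, J.~P.~Pinheiro, A.~Doff and C.~A.~de~S.~Pires, arXiv:2503.14653.
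\bibitem{Review} P.~Escalona, J.~P.~Pinheiro, V.~Oliveira, A.~Doff and C.~A.~de~S.~Pires, arXiv:2510.17979.
\bibitem{Promberger} C.~Promberger, S.~Schatt and F.~Schwab, arXiv:hep-ph/0702169.
\bibitem{Anatomy} A.~J.~Buras, F.~De~Fazio, J.~Girrbach and M.~V.~Carlucci, arXiv:1211.1237.
\bibitem{Charm} A.~J.~Buras, P.~Colangelo, F.~De~Fazio and F.~Loparco, arXiv:2107.10866.
\bibitem{Rank} V.~Gherardi, D.~Marzocca, M.~Nardecchia and A.~Romanino, arXiv:1903.10954.
\bibitem{gBGL} J.~M.~Alves, F.~J.~Botella, G.~C.~Branco, F.~Cornet-Gomez and M.~Nebot, arXiv:1703.03796.
\bibitem{Blum} K.~Blum, Y.~Grossman, Y.~Nir and G.~Perez, arXiv:0903.2118.
\bibitem{SV} L.~Silvestrini and M.~Valli, arXiv:1812.10913.
\bibitem{Crosas} \`O.~L.~Crosas, G.~Isidori, J.~M.~Lizana, N.~Selimovi\'c and B.~A.~Stefanek, arXiv:2207.00018.
\bibitem{Allwicher} L.~Allwicher, C.~Cornella, G.~Isidori and B.~A.~Stefanek, arXiv:2311.00020.
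\bibitem{Machado} A.~C.~B.~Machado, J.~C.~Montero and V.~Pleitez, arXiv:1305.1921.
\bibitem{Crivellin} A.~Crivellin, G.~D'Ambrosio and J.~Heeck, arXiv:1503.03477.
\bibitem{BCRS} A.~J.~Buras, P.~H.~Chankowski, J.~Rosiek and \L.~S\l awianowska, arXiv:hep-ph/0107048.
\bibitem{Gorbahn} M.~Gorbahn, S.~J\"ager, U.~Nierste and S.~Trine, arXiv:0901.2065.
\bibitem{PDG} S.~Navas \emph{et al.} (Particle Data Group), Phys.\ Rev.\ D \textbf{110}, 030001 (2024).
\bibitem{ADM} M.~Ciuchini \emph{et al.}, arXiv:hep-ph/9711402; A.~J.~Buras, M.~Misiak and J.~Urban, arXiv:hep-ph/0005183.
\bibitem{HPQCD} R.~J.~Dowdall \emph{et al.} (HPQCD Collaboration), arXiv:1907.01025, Tables I and V.
\bibitem{ETM} N.~Carrasco \emph{et al.} (ETM Collaboration), arXiv:1505.06639, Tables 1 and 2.
\end{thebibliography}
\end{document}
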